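\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F_p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\Pa}{P_{\mathrm{alg}}}
\newcommand{\ba}{\beta_{\mathrm{alg}}}
\newcommand{\Pc}{\check P}
\newcommand{\Pt}{\tilde P}
\newcommand{\Kos}{\mathbf K}
\newcommand{\Ce}{\mathbf C}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}
\newcommand{\bTor}{\overline{\mathrm{Tor}}}

\begin{document}

\title{Steenrod operations on the cohomology of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
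\subjclass[2020]{Primary 57T15; secondary 55S10, 57T35, 13D02}

\begin{abstract}
Let $G$ be a compact connected Lie group, $K$ a closed connected subgroup and $p$ an odd prime such that neither group has $p$-torsion in its integral cohomology. By a theorem of Franz, the mod~$p$ cohomology ring of $G/K$ is naturally isomorphic to the torsion product of $\F$ and $H^*(BK)$ over $H^*(BG)$. We refine this to an explicit description as an algebra over the Steenrod algebra. The reduced powers are the convolution of the evident operations on the torsion product with a second family, obtained from \v Cech cochains by extracting $p$-th roots. This family is trivial if the ranks of $G$ and $K$ differ by less than $2p-2$, but in general it can reproduce the reduced powers of any finite complex. The formula also holds for biquotients and other homotopy pullbacks of spaces with polynomial cohomology.
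\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group and $K$ a closed connected subgroup. H.~Cartan \cite{Cartan} found that for $\kk=\mathbb R$ there is a ring isomorphism
\begin{equation}\label{eq:cartan}
H^*(G/K;\kk)\cong \Tor^{H^*(BG;\kk)}\bigl(\kk,H^*(BK;\kk)\bigr).
\end{equation}
Now let $\kk$ be a principal ideal domain over which $H^*(BG)$ and $H^*(BK)$ are polynomial on generators of even degree. Gugenheim--May \cite{GM} and Munkholm \cite{Munkholm} proved that \eqref{eq:cartan} still holds additively. For products one has the following result \cite[Thm.~1.3]{Franz}.

\begin{theorem}[Franz]\label{thm:franz}
If $2$ is invertible in $\kk$, then there is an isomorphism \eqref{eq:cartan} of graded algebras that is natural in the pair $(G,K)$.
\end{theorem}

Carlson \cite{CarlsonBi}, partly in joint work with Franz, extended this to biquotients. He reports in \cite{CarlsonTor} that a ring isomorphism for pullbacks of spaces with polynomial cohomology is also contained in Huebschmann's unpublished habilitation thesis of 1983.

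Take $\kk=\F$ for an odd prime $p$. The left-hand side of \eqref{eq:cartan} is then an algebra over the Steenrod algebra, and the right-hand side has obvious candidates for the operations. The total reduced power is a ring endomorphism of $H^*(BG)$ and $H^*(BK)$, so it induces operations $\Pa^a$ on each $\Tor_j$. Cohomology with $p$-adic coefficients provides a Bockstein $\ba\colon\Tor_j\to\Tor_{j-1}$. By work of Rector \cite{Rector} and Smith \cite{Smith}, the $\Pa^a$ are the operations on the second page of the Eilenberg--Moore spectral sequence. They therefore give the reduced powers of $G/K$, but only up to terms of lower homological degree. Complete answers are classical for particular families, see for instance \cite{BS,BB}. We are not aware of a general one, and the purpose of this paper is to provide it.

The missing terms come from the following construction. Write $S=H^*(BK)=\F[t_1,\dots,t_r]$, let $f_1,\dots,f_n\in S$ be the restrictions of generators of $H^*(BG)$, and put $f_I=\prod_{i\in I}f_i$. Then $\Tor_j$ is the cohomology in degree $n-j$ of the complex of formal fractions
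\[
\Ce^q(f)=\bigoplus_{|I|=q}S\cdot f_I^{-1}
\]
with the \v Cech differential. Regard its elements as cochains on the simplex with vertices $1,\dots,n$. The simplicial cochain formula for $P^b$ is a polynomial of degree $p$, so it turns a cocycle with denominators $f_I$ into one with denominators $f_I^p$. To return to $\Ce(f)$, send $t^{p\alpha}f_I^{-p}$ to $t^\alpha f_I^{-1}$ and discard all monomials that are not $p$-th powers. This defines operations
\[
\Pc^b\colon \Tor_j\to\Tor_{j-2b(p-1)},\qquad b\ge0,
\]
which preserve the internal degree, with $\Pc^0$ the identity. Details are in Section~\ref{sec:cech}.

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime such that $H^*(G;\Z)$ and $H^*(K;\Z)$ have no $p$-torsion. There is an isomorphism of graded algebras
\[
\Theta\colon\Tor^{H^*(BG;\F)}\bigl(\F,H^*(BK;\F)\bigr)\to H^*(G/K;\F),
\]
natural in the pair $(G,K)$, under which
\[
\beta=\ba\qquad\text{and}\qquad P^i=\sum_{a+b=i}\Pa^a\,\Pc^b\quad\text{for all $i\ge0$.}
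\]
\end{theorem}

We prove this for homotopy pullbacks of spaces with polynomial cohomology over a simply connected base, and so in particular for biquotients (Theorem~\ref{thm:pullback}). For small corank the naive answer is correct.

\begin{corollary}\label{cor:corank}
If $\rank G-\rank K<2p-2$, or more generally if the torsion product is generated as an algebra in homological degrees less than $2p-2$, then $P^i=\Pa^i$ for all $i$.
\end{corollary}

In general the new terms are as complicated as reduced powers can be, and no other choice of isomorphism removes them.

\begin{theorem}\label{thm:universal}
Let $p$ be an odd prime and $Y$ a finite complex. There are a compact connected Lie group $G$ without odd torsion, a torus $T\subset G$ and a subspace $U$ of the torsion product for $G/T$ with the following properties.
\begin{enumerate}
\item All $\Pa^a$ with $a>0$ vanish on $U$. The subspace $\Theta(U)$ is closed under the reduced powers, and as a module over them it is a shift of $\tilde H^*(Y;\F)$.
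\item If $P^1\neq0$ on $H^*(Y;\F)$, then the rank of $P^1$ on $H^*(G/T;\F)$ is larger than that of $\Pa^1$ on the torsion product. Hence no linear isomorphism \eqref{eq:cartan} takes $P^1$ to $\Pa^1$.
\end{enumerate}
\end{theorem}

The obstacle to proving Theorem~\ref{thm:main} is that $C^*(BK)$ is not formal as an $E_\infty$-algebra, while Steenrod operations depend on that structure. We get around it in three steps. First, we introduce \emph{symmetric maps}, a coherent version of Munkholm's shc maps. Once $2$ is inverted, a symmetric map out of a polynomial algebra is determined by its effect on cohomology. This yields $\Theta$. Second, following Nikolaus--Scholze \cite{NS}, we regard the total Steenrod operation as a ring map, the Tate-valued Frobenius. The rigidity of symmetric maps applies to it and factors it into the algebraic total power and a map $c$ that depends only on the cohomology rings. Third, we compute $c$ by factoring in the same way the Frobenius of the strictly commutative algebra $S$. This is where the \v Cech operations appear.

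We do not treat the prime $2$, where already the ring isomorphism fails \cite[Ex.~4]{Baum}. We also do not know whether the bound in Corollary~\ref{cor:corank} is optimal.

\section{Preliminaries}

\subsection{Conventions}
We use $E_1$- and $E_\infty$-algebras in the sense of \cite{HA} and grade cohomologically, $H^q=\pi_{-q}$. Cochain algebras are $E_\infty$-algebras, and so are commutative graded algebras, taken with zero differential. An algebra is \emph{even} if its cohomology vanishes in odd degrees. Polynomial algebras have finitely many generators of even degree. These degrees are positive, except for the variable $\vt$ introduced below. Tensor products are derived, and $\mathcal D(A)$ is the homotopy category of $A$-modules. Throughout, $p$ is an odd prime and $\Z_p$ the ring of $p$-adic integers.

\subsection{The Tate-valued Frobenius}
We recall some material from \cite[\S\S III.1, III.3, IV.1]{NS}, see also \cite[\S2]{Wilson}. Let $A$ be an $E_\infty$-ring. The functor
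\[
T_A(N)=(N^{\otimes_Ap})^{tC_p}
\]
from $A$-modules to spectra is exact and lax symmetric monoidal. The Tate diagonal is a natural and lax symmetric monoidal map of spectra $\Delta\colon N\to T_A(N)$. For $N=A$ it is a natural map of $E_\infty$-rings $\varphi_A\colon A\to A^{tC_p}$, the \emph{Frobenius}.

Put $R=\F^{tC_p}$ and $R_0=\Z_p^{tC_p}$. Then
\[
H(R_0)=\F[u^{\pm1}]\subset H(R)=\F[u^{\pm1}]\otimes\Lambda(v),\qquad |u|=2,\quad |v|=1,
\]
and we set $\vt=-u^{1-p}$. If $N$ is an $\F$-module with trivial $C_p$-action whose cohomology is bounded below, then $N^{tC_p}=N\otimes R$.

The ring $R$ is an $\F$-algebra in two ways: in the standard way, which is used to form $N\otimes R$, and through $\varphi_{\F}$. For an $R$-algebra $A$ we write $A^\varphi$ for the $\F$-algebra given by the second structure. If $A$ is a bounded below $E_\infty$-algebra over $\F$, then $\varphi_A\colon A\to(A\otimes R)^\varphi$ is $\F$-linear by naturality.

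For $A=C^*(X;\F)$ and $x\in H^*(X;\F)$ one has \cite[IV.1.15]{NS}
\begin{equation}\label{eq:total}
\varphi_A(x)\equiv\sum_{i\ge0}P^i(x)\,\vt^i\pmod v.
\end{equation}
For any module $N$ over an $E_\infty$-algebra over $\F$ and any $x\in H^q(N)$ one has
\begin{equation}\label{eq:kappa}
\Delta(x)=\kappa_q\,x^{\otimes p},\qquad \kappa_0=1,\quad\kappa_{q+2}=\vt\,\kappa_q,
\end{equation}
with units $\kappa_q\in\F[u^{\pm1}]$ depending only on $q$. Indeed, naturality reduces this to shifts of $\F$. Multiplicativity of $\Delta$ shows that the $\kappa_q$ are units and that $\kappa_{q+2}=\kappa_2\kappa_q$. Comparing the coefficients of $x^p$ in \eqref{eq:total} for a generator $x\in H^2(\mathbb{CP}^\infty)$ gives $\kappa_2=\vt$.

\section{Symmetric maps}

\subsection{Definition}
Let $\kk$ be an $E_\infty$-ring. Replacing the mapping spaces between $E_1$-algebras over $\kk$ by their fundamental groupoids gives a symmetric monoidal $2$-category. Its $2$-morphisms, the homotopy classes of homotopies, are called \emph{tracks}. Any $E_\infty$-algebra over $\kk$ is a commutative algebra object, or symmetric pseudomonoid, in this $2$-category.

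A \emph{symmetric map} $A\to A'$ between $E_\infty$-algebras is a morphism of these commutative algebra objects. Explicitly, it consists of an $E_1$-map $F$ and a track
\[
J\colon\mu_{A'}\,(F\otimes F)\Rightarrow F\,\mu_A
\]
satisfying the unit, associativity and symmetry axioms of a symmetric monoidal functor. An \emph{isomorphism} of symmetric maps is a track compatible with the $J$'s. Munkholm's shc maps \cite{Munkholm} are analogous, but only the existence of $J$ is required of them.

The following properties are formal.
\begin{enumerate}
\item[(S1)] Maps of $E_\infty$-algebras are symmetric, and homotopies between them give isomorphisms.
\item[(S2)] The tensor product is the coproduct in the $2$-category of symmetric maps, see \cite[Prop.~3.2.4.7]{HA} or \cite[Thm.~5.2]{Schappi}.
\item[(S3)] Extension and restriction of scalars along an $E_\infty$-map $\kk\to\kk'$ preserve symmetric maps, as both are lax symmetric monoidal. In particular, a $\kk$-linear symmetric map from $A$ to a $\kk'$-algebra extends $\kk'$-linearly to $A\otimes_\kk\kk'$.
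\item[(S4)] A symmetric map $F$ induces an exact monoidal functor $F^*=-\otimes_AA'$ from $\mathcal D(A)$ to $\mathcal D(A')$. This is compatible with composition, and isomorphic maps give monoidally isomorphic functors. The reason is that $\otimes_A$ is the external tensor product followed by $\mu_A^*$.
\end{enumerate}

\subsection{Rigidity}
For the rest of this section $\kk$ is an ordinary commutative ring and $A$ an $E_\infty$-algebra over $\kk$.

\begin{lemma}\label{lem:tracks}
Let $F\colon Q=\kk[y_1,\dots,y_n]\to A$ be an $E_1$-map. The group of tracks $F\Rightarrow F$ is isomorphic to the multiplicative group of elements of degree $0$ with constant term $1$ in
\[
H(A)\otimes\Lambda(\xi_1,\dots,\xi_n),\qquad|\xi_i|=1-|y_i|.
\]
Permuting the variables permutes the $\xi_i$, and restricting to a subset of the variables sets the other $\xi_i$ to zero.
\end{lemma}

\begin{proof}
An $E_1$-map $Q\to A$ is the same as a $Q$-$A$-bimodule structure on the right $A$-module $A$. The loop space of the mapping space at $F$ is therefore the fibre of $\Aut_{Q,A}(A)\to\Aut_A(A)$.

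The cohomology of the endomorphism algebra of the bimodule $A$ is the Hochschild cohomology $HH^*(Q;A)$. It receives ring maps from $HH^*(Q;Q)=Q\otimes\Lambda(\xi_1,\dots,\xi_n)$ and from $H(A)$. The second is central because $H(A)$ acts naturally on all $A$-modules. The Koszul resolution of the bimodule $Q$ gives a spectral sequence with finitely many columns from $H(A)\otimes\Lambda(\xi_1,\dots,\xi_n)$ to $HH^*(Q;A)$. It collapses because the products $a\,\xi_{i_1}\cdots\xi_{i_k}$ just obtained represent its whole first page. Thus $HH^*(Q;A)=H(A)\otimes\Lambda(\xi_1,\dots,\xi_n)$.

The forgetful map to $H(A)$ takes the constant term and is surjective. The first claim now follows from the long exact homotopy sequence, and the others from the naturality of the Koszul resolution.
\end{proof}

\begin{proposition}\label{prop:rigid}
Assume that $2$ is invertible in $\kk$, and let $Q$ be a polynomial algebra over $\kk$.
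\begin{enumerate}
\item If $A$ is even, then every map of graded $\kk$-algebras $Q\to H(A)$ is induced by a symmetric map $Q\to A$.
\item Two symmetric maps $Q\to A$ that agree in cohomology are isomorphic. If $A$ is even, then the isomorphism is unique.
\end{enumerate}
\end{proposition}

\begin{proof}
By (S2) we may assume $Q=\kk[y]$, which is the free $E_1$-algebra on a generator of degree $d=|y|$. Homotopy classes of $E_1$-maps $F\colon Q\to A$ correspond to elements of $H^d(A)$, and the tracks from $F$ to itself form the group $H^{d-1}(A)$.

Fix $F$, and let $\mathcal J$ be the set of tracks $\mu(F\otimes F)\Rightarrow F\mu$ satisfying the unit axioms. These axioms prescribe the restrictions to the two factors of $Q\otimes Q$. By Lemma~\ref{lem:tracks}, $\mathcal J$ is either empty or a torsor under the group of elements $1+q\,\xi_1\xi_2$, that is, under $H^{2d-2}(A)$. The transposition of factors together with the commutativity tracks of $Q$ and $A$ defines an involution $J\mapsto J^\tau$ of $\mathcal J$, and the symmetry axiom says $J^\tau=J$. Since $\xi_2\xi_1=-\xi_1\xi_2$, we have $(J+q)^\tau=J^\tau-q$. Hence a non-empty $\mathcal J$ has exactly one fixed point, namely
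\begin{equation}\label{eq:half}
J+\tfrac12(J^\tau-J).
\end{equation}
It follows that any track between the $E_1$-maps underlying two symmetric maps is an isomorphism of symmetric maps. This proves (2).

Now let $A$ be even. The algebra $Q\otimes Q$ has the cofibrant model $\kk\langle y_1,y_2,z\rangle$ in which $z$ has odd degree and bounds $y_1y_2-y_2y_1$. The maps $\mu(F\otimes F)$ and $F\mu$ agree on the classes of $y_1$ and $y_2$. The obstruction to a homotopy between them lies in $H^{|z|}(A)=0$. The unit axioms hold automatically because $H^{d-1}(A)=0$. So $\mathcal J$ is non-empty, and we take its fixed point.

The failure of the associativity axiom is a track from a map $Q^{\otimes3}\to A$ to itself. By the unit axioms it restricts trivially to any two of the three factors. According to Lemma~\ref{lem:tracks} it is of the form $1+a\,\xi_1\xi_2\xi_3$. The degree of $a$ is odd, so $a=0$.
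\end{proof}

The correction \eqref{eq:half} is the counterpart of the cochain $-\frac12\,a\cup_2a$ used by Franz \cite{Franz}. It will be essential that part (2) does not require $A$ to be even.

\section{Torsion products}

\subsection{The multiplicative isomorphism}
For a span $\sigma=(D\leftarrow C\to B)$ of $E_\infty$-algebras and $E_\infty$-maps we write $\Tor(\sigma)=H(D\otimes_CB)$, and $H\sigma$ denotes the span of cohomology rings. A \emph{morphism} of spans consists of three symmetric maps together with isomorphisms filling the two squares.

Such a morphism lifts to a map of spans of $E_1$-algebras, uniquely up to homotopy. This is because the space of the latter is an iterated homotopy pullback of mapping spaces, whose set of components depends only on their fundamental groupoids. Hence $\Tor$ is a functor, and isomorphic morphisms induce the same map.

The next result recovers the ring isomorphisms quoted in the introduction in the form we need.

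\begin{proposition}\label{prop:theta}
Let $\kk$ be a commutative ring in which $2$ is invertible, and let $\sigma$ be a span of $E_\infty$-algebras over $\kk$ with polynomial cohomology. Up to isomorphism, there is a unique morphism $\lambda\colon H\sigma\to\sigma$ inducing the identity in cohomology. The map
\[
\Theta=\Tor(\lambda)\colon\Tor^{H(C)}\bigl(H(D),H(B)\bigr)\to\Tor(\sigma)
\]
is an isomorphism of graded algebras, natural in $\sigma$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:rigid}, isomorphism classes of morphisms from a span of polynomial algebras to an even span correspond bijectively to the induced maps in cohomology. This gives $\lambda$ and its naturality. The components of $\lambda$ are equivalences, so $\Theta$ is bijective.

The product on $\Tor(\sigma)$ is the external product followed by the map induced by $\mu\colon\sigma\otimes\sigma\to\sigma$. The morphisms $\mu(\lambda\otimes\lambda)$ and $\lambda\mu$ from $H\sigma\otimes H\sigma$ to $\sigma$ agree in cohomology and are therefore isomorphic. Thus $\Theta$ is multiplicative.
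\end{proof}

\subsection{Koszul objects}
Since $R$ is not even, the isomorphisms filling the squares will not be unique in our application. We show that this does not matter modulo $v$. In this subsection symmetric maps are taken over the sphere spectrum, so that no $\F$-structure is singled out.

Call an $E_\infty$-ring $A$ \emph{admissible} if $H(A)$ is a polynomial algebra over $\F$ or the tensor product of one with $H(R)$. For $f\in H(A)$ of even degree choose a triangle
\[
\Sigma^{-|f|}A\xrightarrow{f}A\xrightarrow{i}A/f\xrightarrow{\partial}\Sigma^{1-|f|}A.
\]
An \emph{identification} of two such choices is an isomorphism commuting with $i$ and $\partial$. For a sequence $f=(f_1,\dots,f_n)$ of elements of even degrees put
\[
\Kos(A;f)=A/f_1\otimes_A\dots\otimes_AA/f_n,
\]
and let $\bar H(A;f)$ be the quotient of its cohomology by the action of $H^{\mathrm{odd}}(A)$. If $A$ is itself a polynomial algebra, then $\Kos(A;f)$ is the usual Koszul complex.

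\begin{lemma}\label{lem:koszul}
A symmetric map $F\colon A\to A'$ of admissible rings induces a map $F_*\colon\bar H(A;f)\to\bar H(A';Ff)$. It depends only on the isomorphism class of $F$ and is compatible with composition.
\end{lemma}

\begin{proof}
Choose identifications $F^*(A/f_j)\cong A'/Ff_j$. By (S4), their tensor product is an isomorphism $F^*\Kos(A;f)\cong\Kos(A';Ff)$, which defines $F_*$. All claims follow from (S4) once we know that the choices are irrelevant.

A self-identification of $A'/g$ has the form $1+h\,\partial$ with $h\in H^{|g|-1}(A'/g)$ and $\partial h\partial=0$. We claim $\partial h=0$. If $g\ne0$, then $g$ is a non-zero-divisor, so $\partial$ vanishes in cohomology. If $g=0$, then $\partial$ is a split epimorphism and can be cancelled. Hence $h=i(a)$ with $a\in H^{\mathrm{odd}}(A')$. After tensoring with the other factors, the self-identification differs from the identity by $a$ times an endomorphism. It therefore acts trivially on $\bar H$.
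\end{proof}

Let $\sigma=(D\xleftarrow{\alpha}C\xrightarrow{\gamma}B)$ be a span of admissible rings. We write $\bTor(\sigma)$ for the quotient of $\Tor(\sigma)$ by the ideal generated by $H^{\mathrm{odd}}(B)$ and $H^{\mathrm{odd}}(D)$. Let $z$ be a sequence of elements of even degrees in the kernel of $H(\alpha)$. Each $\alpha^*(C/z_j)=D/0$ retracts onto $D$. The tensor product of such retractions is adjoint to a map of $C$-modules $\varepsilon\colon\Kos(C;z)\to D$. Applying $\gamma^*$, we get a map
\[
e\colon\bar H(B;\gamma z)\to\bTor(\sigma).
\]
Two retractions differ by $a\,\partial$ with $a\in H^{\mathrm{odd}}(D)$, so $e$ does not depend on the choices.

We call $\sigma$ \emph{regular} if its three rings have polynomial cohomology and $H(\alpha)$ is surjective with kernel generated by a regular sequence.

\begin{lemma}\label{lem:e}
Let $F=(F_D,F_C,F_B)\colon\sigma\to\sigma'$ be a morphism between spans of admissible rings.
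\begin{enumerate}
\item One has $\bTor(F)\,e=e'\,(F_B)_*$, where $e'$ belongs to the sequence $F_Cz$.
\item If $\sigma$ is regular with regular sequence $z$, then $e$ is bijective. In this case $\bTor(F)$ depends only on $H(F_C)$ and on the isomorphism class of $F_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under the monoidal isomorphism $F_D^*\alpha^*\cong\alpha'^*F_C^*$, the functor $F_D^*$ takes a tensor product of retractions to a tensor product of retractions. By adjunction, the composite of $F_C^*\varepsilon$ with the canonical map $F_C^*D\to D'$ is a possible choice for $\varepsilon'$. Now apply $\gamma'^*$ and use the monoidal isomorphism $\gamma'^*F_C^*\cong F_B^*\gamma^*$. This proves (1).

In the regular case the cohomology of $\Kos(C;z)$ is $H(C)/(z)=H(D)$. Since $\varepsilon$ preserves the unit, it is an equivalence. The last claim follows from (1) and Lemma~\ref{lem:koszul}.
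\end{proof}

For a regular span of polynomial algebras, $e$ is the usual identification of Koszul homology with the torsion product.

\section{Reduced powers on Koszul homology}\label{sec:cech}

\subsection{The \v Cech operations}
Let $S=\F[t_1,\dots,t_r]$, and let $f=(f_j)_{j\in N}$ be a finite ordered family of elements of specified even degrees, possibly zero. For $I\subset N$ let $L_I$ be the free $S$-module on a symbol $f_I^{-1}$ of degree $-|f_I|$. These modules form a cube, with $f_I^{-1}$ mapping to $f_j\cdot f_{I\cup j}^{-1}$. It is the tensor product of the arrows $S\to L_j$. Its total fibre is the complex $\Ce(f)$ from the introduction. We say that $s\,f_I^{-1}$ has \emph{weight} $(|s|-|f_I|)/2$.

The fibre of $S\to L_j$ is a shift of $S/f_j$. Tensoring gives an isomorphism, up to shift,
\[
\Kos(S;f)=S\otimes\Lambda(x_j:j\in N)\cong\Ce(f),\qquad x_J\mapsto\pm f_{N\setminus J}^{-1}.
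\]
We identify the two complexes. The shift does not affect the maps $F_*$, since the functors $F^*$ commute with suspension.

The cube $L_I^{\otimes p}$ similarly gives $\Ce(f^p)$. There are chain maps
\[
\mathrm{Fr}\colon\Ce(f)\to\Ce(f^p),\quad s\,f_I^{-1}\mapsto s^pf_I^{-p},
\qquad\text{and}\qquad
\rho\colon\Ce(f^p)\to\Ce(f),
\]
where $\rho$ sends $t^{p\alpha}f_I^{-p}$ to $t^\alpha f_I^{-1}$ and all other monomials to zero. They satisfy $\rho\,\mathrm{Fr}=1$.

Fix a natural $C_p$-equivariant chain approximation to the $p$-fold diagonal of simplicial sets \cite{May}. Explicit ones can be found in \cite{KM}. It expresses the reduced powers of a simplicial $m$-cocycle $a$ in the form
\begin{equation}\label{eq:cochain}
(P^ba)(I)=\sum\nu(I_1,\dots,I_p)\,a(I_1)\cdots a(I_p).
\end{equation}
Here $I$ is a simplex of dimension $m+2b(p-1)$, the $I_s$ run through its $m$-faces, and the coefficients $\nu\in\F$ depend only on their positions in $I$. The same formula defines the reduced powers of any cosimplicial commutative $\F$-algebra, compare \cite{Epstein,May}. We apply this to
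\[
[m]\mapsto\prod_{i_0\le\dots\le i_m}\;\bigoplus_{l\ge0}L_{\{i_0,\dots,i_m\}}^{\otimes l}.
\]
The normalized $m$-cochains of the $l$-th summand are $\Ce^{m+1}(f^l)$. So \eqref{eq:cochain} defines maps
\[
\Pt^b\colon H^q(\Ce(f))\to H^{q+2b(p-1)}(\Ce(f^p))
\]
for $q=m+1\geq2$, which multiply weights by $p$. For $b=0$ the sum \eqref{eq:cochain} has the single term $a(I)^p$, with coefficient $1$ because $P^0=1$ for spaces. Hence $\Pt^0=\mathrm{Fr}$. For $q\le1$ we put $\Pt^0=\mathrm{Fr}$ and $\Pt^b=0$ for $b>0$. If $q=1$, this agrees with \eqref{eq:cochain}. Finally, we define
\begin{equation}
\Pc^b=\rho\,\Pt^b\colon H^q(\Ce(f))\to H^{q+2b(p-1)}(\Ce(f)).
\end{equation}

\subsection{Comparing the two $\F$-structures}

\begin{lemma}\label{lem:c}
There are $\F$-linear symmetric maps
\[
\omega\colon\F[\vt]\to R\qquad\text{and}\qquad c\colon S\to(S\otimes R)^\varphi
\]
that induce the obvious inclusions in cohomology.
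\end{lemma}

\begin{proof}
Since $R_0$ is even, Proposition~\ref{prop:rigid} gives a $\Z_p$-linear symmetric map $\Z_p[\vt]\to R_0\to R$. Its $\F$-linear extension is $\omega$.

Let $\tilde S=\Z_p[t_1,\dots,t_r]$. The ring $\tilde S\otimes_{\Z_p}R_0$ is even, with cohomology $S[u^{\pm1}]$. We regard it as a $\Z_p$-algebra through $\varphi_{\Z_p}\colon\Z_p\to R_0$. By Proposition~\ref{prop:rigid} it receives a symmetric map from $\tilde S$ with $t_k\mapsto t_k$. The $E_\infty$-map $\tilde S\otimes_{\Z_p}R_0\to(S\otimes R)^\varphi$ is $\Z_p$-linear by the naturality of $\varphi$. Composing and extending $\F$-linearly gives $c$.
\end{proof}

The ring $H(S\otimes R)$ is flat over $S[\vt]$. For any sequence $g$ in $S[\vt]$, the map $1\otimes\omega$ therefore identifies $\bar H(S\otimes R;g)$ with the Koszul homology of $g$ over $S[u^{\pm1}]$. We use this identification from now on.

Given a map of graded algebras $\Psi\colon S\to S[\vt]$, let
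\[
\Psi_R\colon S\otimes R\to S\otimes R
\]
be the $R$-linear extension of $(1\otimes\omega)\Psi$. Being $R$-linear, it is $\F$-linear for both structures. By Lemma~\ref{lem:koszul}, $(\Psi_R)_*$ is the $\F[u^{\pm1}]$-linear extension of the map that $\Psi$ induces on Koszul homology.

An example is $\Phi(s)=s^p\,\vt^{|s|/2}$. Since $S$ is strictly commutative, \eqref{eq:kappa} shows that $\varphi_S$ induces $\Phi$ in cohomology. The complex $\Ce(\Phi f)$ over $S[u^{\pm1}]$ is $\Ce(f^p)[u^{\pm1}]$, where the $j$-th tensor factors are matched by $\Phi(f_j)^{-1}=\vt^{-|f_j|/2}f_j^{-p}$. For $x\in H(\Ce(f))$ of weight $w$ this gives
\begin{equation}\label{eq:Phi}
(\Phi_R)_*(x)=\mathrm{Fr}(x)\,\vt^w.
\end{equation}

\begin{lemma}\label{lem:phiS}
For $x\in H^q(\Ce(f))$ of weight $w$ one has
\[
(\varphi_S)_*(x)=\sum_{b\ge0}\Pt^b(x)\,\vt^{b+w}.
\]
\end{lemma}

\begin{proof}
Consider the ordinary symmetric monoidal category of graded $S$-modules $L$ that are free on one generator of even degree. It contains the cube $L_I$, and in it $C_p$ acts trivially on $L^{\otimes p}$. Hence $T_S(L)=L^{\otimes p}\otimes R$, naturally and monoidally in $L$. Since $T_S$ is exact, we get
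\[
T_S(\Ce(f))=\Ce(f^p)\otimes R,
\]
and the lax monoidal structure identifies this with the tensor product over $S\otimes R$ of the modules $T_S(\Ce(f_j))=\Ce(f_j^p)\otimes R$.

The Tate diagonal is monoidal. Its linear extension $\varphi_S^*\Ce(f)\to\Ce(f^p)\otimes R$ is therefore the tensor product of the corresponding maps for the single elements $f_j$. The $j$-th of these is a map of triangles. It is the identity on the quotient $S\otimes R$, and by \eqref{eq:kappa} it sends the generator $f_j^{-1}$ of $L_j$ to $\Phi(f_j)^{-1}$. So it is an identification as in Lemma~\ref{lem:koszul}. We conclude that $(\varphi_S)_*(x)$ is $\Delta(x)$ modulo $v$.

If $q=0$ and $x\ne0$, then all $f_j$ vanish, the triangles split, and $(\varphi_S)_*(x)=\Phi(x)$ as claimed.

Let $q\ge1$, and let $Z$ and $Z'$ be the homotopy limits of $L_I$ and $L_I^{\otimes p}$ over all non-empty $I$. They are the totalizations of the summands $l=1$ and $l=p$ of the cosimplicial algebra above. The class $x$ is the image under the connecting map of a class $y\in H(Z)$ of cosimplicial degree $q-1$ and total degree $q-1+2w$. As $\Delta$ commutes with connecting maps, it suffices to compute $\Delta(y)$.

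The equivalence $T_S(Z)=Z'\otimes R$ is induced by the canonical equivariant map $Z^{\otimes p}\to Z'$. By acyclic models, this map is represented on cochains by our chain approximation. The image of $y^{\otimes p}$ is therefore Steenrod's total power of $y$. Modulo $v$ it equals
\[
\kappa_{q-1}^{-1}\sum_b\Pt^b(y)\,\vt^b,
\]
because the reduced powers are read off from the total power with the same constants as for a class of degree $q-1$ on a space, where \eqref{eq:total} and \eqref{eq:kappa} apply. Multiplying by $\kappa_{q-1+2w}=\vt^w\kappa_{q-1}$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:c}
The map $c_*\colon H(\Ce(f))\to H(\Ce(f))[u^{\pm1}]$ is given by
\[
c_*(x)=\sum_{b\ge0}\Pc^b(x)\,\vt^b.
\]
\end{proposition}

\begin{proof}
Both $\varphi_S$ and $\Phi_R\,c$ are $\F$-linear symmetric maps $S\to(S\otimes R)^\varphi$ inducing $\Phi$ in cohomology. They are isomorphic by Proposition~\ref{prop:rigid}\,(2), so $(\varphi_S)_*=(\Phi_R)_*\,c_*$.

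By \eqref{eq:Phi}, the map $(\Phi_R)_*$ has an $\F[u^{\pm1}]$-linear left inverse. It sends a class $y\in H(\Ce(f^p))$ of weight $pw$ to $\rho(y)\,\vt^{-w}$, and classes of weight prime to $p$ to zero. Apply it to the formula in Lemma~\ref{lem:phiS}.
\end{proof}

\section{Homogeneous spaces}

Let $X\to W\leftarrow X'$ be maps of spaces with polynomial mod~$p$ cohomology, where $W$ is simply connected, and let $M$ be the homotopy pullback. Coefficients are in $\F$ unless indicated otherwise. Write $H^*(W)=\F[y_1,\dots,y_n]$ and $S=H^*(X)\otimes H^*(X')$. Let $f_j\in S$ be the image of $z_j=y_j\otimes1-1\otimes y_j$. Then
\[
\Tor^{H^*(W)}\bigl(H^*(X),H^*(X')\bigr)=\Tor^{H^*(W\times W)}\bigl(H^*(W),S\bigr)=H(\Kos(S;f))
\]
carries the operations $\Pc^b$.

The ring maps $P=\sum_aP^a\,\vt^a$ induce a map $\Pa=\sum_a\Pa^a\,\vt^a$ on this torsion product. Explicitly, if $P(z_j)=\sum_la_{jl}\,z_l$, then $\Pa$ comes from the map of algebras
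\begin{equation}\label{eq:Palg}
\Kos(S;f)\to\Kos(S;f)[\vt],\qquad s\mapsto P(s),\quad x_j\mapsto\sum_la_{jl}\,x_l,
\end{equation}
where the $a_{jl}$ act through their images in $S[\vt]$.

The mod~$p$ cohomology of the three spaces is even and of finite type. Their cohomology rings over $\Z_p$ are therefore polynomial algebras lifting those over $\F$. This lifts $\Kos(S;f)$ to a free complex over $\Z_p$, whose Bockstein is $\ba$.

\begin{theorem}\label{thm:pullback}
There is an isomorphism of graded algebras
\[
\Theta\colon\Tor^{H^*(W)}\bigl(H^*(X),H^*(X')\bigr)\to H^*(M),
\]
natural in the diagram $X\to W\leftarrow X'$, such that
\[
\beta\,\Theta=\Theta\,\ba\qquad\text{and}\qquad P^i\,\Theta=\Theta\sum_{a+b=i}\Pa^a\,\Pc^b.
\]
\end{theorem}

\begin{proof}
The space $M$ is also the homotopy pullback of $W\to W\times W\leftarrow X\times X'$. The corresponding span of cochain algebras
\[
\sigma=\bigl(C^*(W)\leftarrow C^*(W\times W)\to B=C^*(X\times X')\bigr)
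\]
is regular with regular sequence $z$. By the Eilenberg--Moore theorem \cite{EM}, its pushout is $C^*(M)$. Proposition~\ref{prop:theta} gives $\lambda\colon H\sigma\to\sigma$ and the natural multiplicative isomorphism $\Theta$.

The same proposition applies over $\Z_p$. It yields a map of complexes from the lifted Koszul complex to $C^*(M;\Z_p)$. By the uniqueness of $\lambda$, the reduction of this map modulo $p$ induces $\Theta$. Hence $\Theta$ commutes with the Bocksteins.

We turn to the reduced powers. Choose maps $c$ as in Lemma~\ref{lem:c} for the three algebras in $H\sigma$. By Proposition~\ref{prop:rigid}\,(2) they extend to a morphism of spans $c\colon H\sigma\to H\sigma\otimes R$. The map $P\colon H\sigma\to H\sigma[\vt]$ gives an $R$-linear morphism $P_R$ from $H\sigma\otimes R$ to itself. Consider the two composites
\begin{gather}
H\sigma\xrightarrow{\lambda}\sigma\xrightarrow{\varphi}\sigma\otimes R,\label{eq:first}\\
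H\sigma\xrightarrow{c}H\sigma\otimes R\xrightarrow{P_R}H\sigma\otimes R\xrightarrow{\lambda\otimes R}\sigma\otimes R.\label{eq:second}
\end{gather}
Both induce $P$ in cohomology. For the first this is \eqref{eq:total}, where no multiple of $v$ occurs because all classes have even degree. Their components at $B$ are $\F$-linear symmetric maps $S\to(B\otimes R)^\varphi$, hence isomorphic by Proposition~\ref{prop:rigid}\,(2). By Lemma~\ref{lem:e}\,(2), the two composites induce the same map
\[
\Tor(H\sigma)\to\bTor(\sigma\otimes R)=H^*(M)[u^{\pm1}].
\]

By naturality, the map of pushouts induced by $\varphi$ is the Frobenius of $C^*(M)$. So \eqref{eq:first} sends $x$ to $\sum_iP^i(\Theta x)\,\vt^i$.

In \eqref{eq:second}, the morphism $c$ sends $x$ to $\sum_b\Pc^b(x)\,\vt^b$ by Lemma~\ref{lem:e}\,(1) and Proposition~\ref{prop:c}. The other two morphisms induce the $\F[u^{\pm1}]$-linear extensions of $\Pa$ and $\Theta$. Therefore
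\[
\sum_iP^i(\Theta x)\,\vt^i=\sum_{a,b}\Theta\bigl(\Pa^a\,\Pc^b(x)\bigr)\,\vt^{a+b}.\qedhere
\]
\end{proof}

Theorem~\ref{thm:main} is the case $BK\to BG\leftarrow *$. If $H\subset G$ is another closed connected subgroup without $p$-torsion, then $BK\to BG\leftarrow BH$ gives the equivariant cohomology $H_H^*(G/K)$. For a free action this is the cohomology of the biquotient $H\backslash G/K$.

\begin{corollary}\label{cor:cartan}
In the situation of Theorem~\ref{thm:pullback}, the operations $\Pc^b$ are natural, do not depend on the chosen generators, and satisfy the Cartan formula.
\end{corollary}

\begin{proof}
The operation $\Pa^a$ raises the internal degree by $2a(p-1)$, and $\Pa^0=1$. Hence $\Theta^{-1}P^b\,\Theta$ never lowers the internal degree, and $\Pc^b$ is the component preserving it. All three properties pass from $P^b$ to this component.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:corank}]
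For $b>0$ the operation $\Pc^b$ vanishes on $\Tor_j$ if $j<2p-2$. By Corollary~\ref{cor:cartan} it vanishes on the subalgebra generated by these groups. Moreover, $H^*(BK)$ is a finitely generated $H^*(BG)$-module, so the ideal $(f_1,\dots,f_n)$ has depth $r=\rank K$. Hence $\Tor_j=0$ for $j>n-r=\rank G-\rank K$.
\end{proof}

\section{Examples}

\subsection{Complete intersections}
Assume that the ideal $(f_1,\dots,f_n)\subset H^*(BK)$ can be generated by a regular sequence. This holds for Stiefel manifolds, for subgroups of maximal rank and for all $K$ of rank one. The Koszul homology is then an exterior algebra on $\Tor_1$ over $\Tor_0$. By Corollary~\ref{cor:corank}, the reduced powers on $G/K$ are given by \eqref{eq:Palg}, whatever the corank.

\subsection{Arbitrary finite complexes}
We prove Theorem~\ref{thm:universal}. The idea of finding simplicial complexes in squarefree degrees of a Koszul complex is familiar from combinatorial commutative algebra, see for example \cite{RR}. Steenrod squares of simplicial complexes appear in a similar way in moment-angle complexes \cite{AGIJLW}.

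Choose a finite simplicial complex $\Gamma$ that is Spanier--Whitehead dual to $Y$ up to suspension, with vertex set $V$. After barycentric subdivision we may assume that $\Gamma$ is a flag complex. Let $\Omega$ be the set consisting of the vertices and the non-edges of $\Gamma$. For $j\in V$ let $\Omega_j\subset\Omega$ consist of $j$ and the non-edges containing $j$. A set $J\subset V$ is then a face of $\Gamma$ if and only if the $\Omega_j$ with $j\in J$ are pairwise disjoint. Put
\[
T=(S^1)^\Omega\subset G=SU(2)^\Omega\times\prod_{j\in V}SO(2|\Omega_j|).
\]
Here $T$ maps isomorphically to the maximal torus of the first factor. It maps to the maximal torus $(S^1)^{\Omega_j}$ of the $j$-th orthogonal group by the coordinate projection. The group $G$ has no odd torsion.

We have $S=\F[t_i:i\in\Omega]$. The family $f=(f_j)_{j\in N}$ consists of the Euler classes $f_j=\prod_{i\in\Omega_j}t_i$ for $j\in V\subset N$, the squares $t_i^2$, and the Pontryagin classes, which are non-zero polynomials in these squares. The Koszul complex is therefore graded not only by internal degree, but also by the parity of exponents in $(\Z/2)^\Omega$.

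Let $\Kos_0$ be the direct summand of parity $(1,\dots,1)$ and internal degree $2|\Omega|$, the smallest possible for this parity, and let $U=H(\Kos_0)$. In a basis element of $\Kos_0$ each $t_i$ must be accounted for exactly once. So $\Kos_0$ has the basis
\[
x_J\prod_{i\notin\Omega_J}t_i\qquad(J\in\Gamma),
\]
where $\Omega_J$ is the union of the $\Omega_j$ with $j\in J$, and $J=\varnothing$ is allowed.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Since no $f_j$ vanishes, the modules $L_I$ embed into the field of fractions of $S$. Up to sign, the basis element for $J$ corresponds to the fraction $g=f_N^{-1}\prod_{i\in\Omega}t_i$, regarded as an element of $L_{N\setminus J}$. Let $\Sigma$ be the full simplex on $N$, and let $\Gamma^\vee=\{I\subset N:N\setminus I\notin\Gamma\}$ be the Alexander dual of $\Gamma$. Then, up to shift,
\[
\Kos_0=g\cdot C^*(\Sigma,\Gamma^\vee;\F).
\]
For a relative cocycle $a$, formula \eqref{eq:cochain} gives $\Pt^b(g\,a)=g^p\,P^b(a)$, hence $\Pc^b(g\,a)=g\,P^b(a)$. The complex $\Gamma^\vee$ is Spanier--Whitehead dual to $\Gamma$ and so stably equivalent to a suspension of $Y$. Thus $U$ with the operations $\Pc^b$ is a shift of $\tilde H^*(Y)$ with its reduced powers.

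The $j$-th Euler class is multiplied by $\prod_{i\in\Omega_j}(1+t_i^{p-1}\vt)$ under $P$, and this factor comes from $H^*(BG)[\vt]$. We may therefore choose \eqref{eq:Palg} to multiply $x_j$ by the same factor. On $\Kos_0$ this map is then multiplication by $\prod_{i\in\Omega}(1+t_i^{p-1}\vt)$. The squares $t_i^2$ belong to $f$ and so annihilate the Koszul homology. Hence $\Pa^a$ vanishes on $U$ for $a>0$. By Theorem~\ref{thm:main} we have $P^i=\Pc^i$ on $U$, which proves (1).

The subring of $H^*(BG)$ of even parity is closed under $P$. So \eqref{eq:Palg} can be chosen to preserve parity on the remaining generators as well. Thus $\Pa^1$ preserves parity and raises the internal degree. It follows that its image meets $U$ trivially.

Define the leading term of a non-zero element of the torsion product to be its component of largest homological degree. Any subspace has the same dimension as the span of its leading terms. Consider the image of $P^1=\Pa^1+\Pc^1$. Since $\Pc^1$ lowers the homological degree, the span of the leading terms contains the image of $\Pa^1$. It also contains $\Pc^1(U)$ because $\Pa^1$ vanishes on $U$. Therefore
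\[
\rank P^1\ge\rank\Pa^1+\dim\Pc^1(U).
\]
The last term is the rank of $P^1$ on $H^*(Y)$, which proves (2).
\end{proof}

For instance, $Y=\mathbb{CP}^{bp}$ gives a homogeneous space with $\Pc^b\ne0$, for any $b\ge1$ and any odd prime $p$.

\begin{thebibliography}{99}

\bibitem{AGIJLW} S.~Agarwal, J.~Grbi\'c, M.~Intermont, M.~Jovanovi\'c, E.~Lagoda, S.~Whitehouse, \emph{Steenrod operations on polyhedral products}, arXiv:2401.07919.

\bibitem{Baum} P.~F. Baum, \emph{On the cohomology of homogeneous spaces}, Topology \textbf{7} (1968), 15--38.

\bibitem{BB} P.~F. Baum, W.~Browder, \emph{The cohomology of quotients of classical groups}, Topology \textbf{3} (1965), 305--336.

\bibitem{BS} A.~Borel, J.-P. Serre, \emph{Groupes de Lie et puissances r\'eduites de Steenrod}, Amer. J. Math. \textbf{75} (1953), 409--448.

\bibitem{CarlsonBi} J.~D. Carlson, \emph{The cohomology of biquotients via a product on the two-sided bar construction}, with an appendix by J.~D. Carlson and M.~Franz, arXiv:2106.02986.

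\bibitem{CarlsonTor} J.~D. Carlson, \emph{A ring structure on Tor}, arXiv:2306.04860.

\bibitem{Cartan} H.~Cartan, \emph{La transgression dans un groupe de Lie et dans un espace fibr\'e principal}, Colloque de topologie (espaces fibr\'es), Bruxelles 1950, Masson, Paris 1951, 57--71.

\bibitem{EM} S.~Eilenberg, J.~C. Moore, \emph{Homology and fibrations I}, Comment. Math. Helv. \textbf{40} (1966), 199--236.

\bibitem{Epstein} D.~B.~A. Epstein, \emph{Steenrod operations in homological algebra}, Invent. Math. \textbf{1} (1966), 152--208.

\bibitem{Franz} M.~Franz, \emph{The cohomology rings of homogeneous spaces}, J. Topol. \textbf{14} (2021), 1396--1447; arXiv:1907.04777.

\bibitem{GM} V.~K.~A.~M. Gugenheim, J.~P. May, \emph{On the theory and applications of differential torsion products}, Mem. Amer. Math. Soc. \textbf{142} (1974).

\bibitem{KM} R.~M. Kaufmann, A.~M. Medina-Mardones, \emph{Cochain level May--Steenrod operations}, arXiv:2010.02571.

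\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{May} J.~P. May, \emph{A general algebraic approach to Steenrod operations}, Lecture Notes in Math. \textbf{168}, Springer 1970, 153--231.

\bibitem{Munkholm} H.~J. Munkholm, \emph{The Eilenberg--Moore spectral sequence and strongly homotopy multiplicative maps}, J. Pure Appl. Algebra \textbf{5} (1974), 1--50.

\bibitem{NS} T.~Nikolaus, P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018), 203--409.

\bibitem{Rector} D.~L. Rector, \emph{Steenrod operations in the Eilenberg--Moore spectral sequence}, Comment. Math. Helv. \textbf{45} (1970), 540--552.

\bibitem{RR} V.~Reiner, J.~Roberts, \emph{Minimal resolutions and the homology of matching and chessboard complexes}, J. Algebraic Combin. \textbf{11} (2000), 135--154.

\bibitem{Schappi} D.~Sch\"appi, \emph{Ind-abelian categories and quasi-coherent sheaves}, arXiv:1211.3678.

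\bibitem{Smith} L.~Smith, \emph{On the K\"unneth theorem I}, Math. Z. \textbf{116} (1970), 94--140.

\bibitem{Wilson} D.~Wilson, \emph{Mod 2 power operations revisited}, arXiv:1905.00054.

\end{thebibliography}

\end{document}
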